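\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\title[Erd\H{o}s--R\'enyi law in higher dimensions]{The Erd\H{o}s--R\'enyi law for
multidimensional random walk in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\e}{\varepsilon}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{df}[teo]{Definition}
\newtheorem{cond}[teo]{Condition}

\begin{document}

\begin{abstract}
We prove an Erd\H{o}s--R\'enyi strong law for every uniformly elliptic random walk in an
i.i.d.\ or finitely dependent random environment on $\Z^d$, $d\geq2$, with no assumption of
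transience, ballisticity or small disorder. Along the times of first visits, every path pattern
occurs with its annealed frequency, up to a subexponential factor. For directionally transient
walks in i.i.d.\ environments the same holds along all times.
\end{abstract}
\maketitle

\section{Definitions and main results}

For bounded steps, the theorem of Erd\H{o}s and R\'enyi \cite{ER} can be put in the following form.

\begin{teo}[Erd\H{o}s--R\'enyi]
Let $S_n$ be a sum of bounded i.i.d.\ real random variables, with Cram\'er rate function $I$.
If $A>0$ and $k=\lfloor A\log n\rfloor$, then
\[
\max_{0\leq t\leq n-k}\frac{S_{t+k}-S_t}{k}\longrightarrow \max\{x: I(x)\leq 1/A\}\quad a.s.
\]
\end{teo}

Camargo, Kifer and Zeitouni \cite{CKZ} found the counterpart of this theorem for one dimensional
random walk in random environment (RWRE) with positive speed. Their argument rests on the potential
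and on explicit exit probabilities. In this paper we treat all dimensions $d\geq2$, where neither is
available. Without a ballisticity assumption one also has no regeneration structure, and no
absolutely continuous invariant law for the environment seen from the walk is known.

Throughout, $d\geq2$ and $|\cdot|$ is the maximum norm. An \emph{environment} $\omega$ assigns to each
$x\in\Z^d$ a probability vector $\omega(x,\cdot)$ on the $2d$ unit steps. Its law $P$ is translation
invariant and always satisfies the following.

\begin{cond}[Uniform ellipticity and finite range]\label{cond}
There are $\kappa>0$ and an integer $\rho\geq0$ such that $\omega(x,e)\geq\kappa$ for all $x,e$, and
the restrictions of $\omega$ to any two sets at distance greater than $\rho$ are independent.
\end{cond}

\noindent The i.i.d.\ case is $\rho=0$. Under the \emph{quenched} law $\pr^\omega_x$, the walk $(X_t)$
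is the Markov chain started at $x$ which steps from $y$ to $y+e$ with probability $\omega(y,e)$. The
\emph{annealed} law is $\pr=P(d\omega)\otimes\pr_0^\omega$, with expectation $\ex$.

\subsection{The rate function}

\begin{prop}\label{ldp}
Under $\pr$, the sequence $X_n/n$ satisfies a large deviation principle (LDP) with a convex rate
function $I$. In particular,
\[
\Lambda(\theta)=\lim_{n\to\infty}\frac1n\log\ex\, e^{\theta\cdot X_n}
\]
exists, uniformly for $\theta$ in compact subsets of $\R^d$.
\end{prop}

This is due to Varadhan \cite{V} for i.i.d.\ environments, and to Rassoul-Agha \cite{RA} for a class
of mixing Gibbs environments. A finitely dependent field need not be Gibbsian, so we give a short
proof in Appendix~A.

\subsection{Statement of main results}

Let $0=\sigma_1<\sigma_2<\cdots$ be the \emph{discovery times}, at which the walk stands on a site not
visited before. Let $\W_k$ be the set of nearest-neighbor paths of $k$ steps started at $0$, and let
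$X^{t,k}=(X_{t+i}-X_t)_{0\leq i\leq k}\in\W_k$. For a \emph{pattern} $E\subset\W_k$, write
$\pr(E)=\pr(X^{0,k}\in E)$ and
\[
N_n(E)=\#\{1\leq j\leq n: X^{\sigma_j,k}\in E\},\qquad
\widetilde N_n(E)=\#\{0\leq t<n: X^{t,k}\in E\}.
\]
Only the statements about all times use the local time bound
\begin{equation}\label{L}
\max_x\#\{t\leq n:X_t=x\}=n^{o(1)}\qquad \pr\text{-a.s.}
\end{equation}

\begin{teo}\label{main}
Assume Condition \ref{cond}. Fix $B,\e>0$ and an arbitrary sequence of patterns $E_k\subset\W_k$.
Then $\pr$-a.s., for all large $k$ and all $1\leq n\leq e^{Bk}$,
\begin{equation}\label{count}
\big\lfloor e^{-\e k}\,n\,\pr(E_k)\big\rfloor\leq N_n(E_k)\leq e^{\e k}\,n\,\pr(E_k).
\end{equation}
If \eqref{L} holds, the same is true with $\widetilde N_n$ in place of $N_n$.
\end{teo}

A nonempty pattern has $\pr(E_k)\geq\kappa^k$. Thus the walk discovers $e^{o(k)}/\pr(E_k)$ sites before
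$E_k$ first appears at a discovery time. Patterns defined by their endpoint give the
Erd\H{o}s--R\'enyi law.

\begin{teo}\label{er}
Assume Condition \ref{cond}. Let $A>0$, and let $k=k(n)$ be integers with $k/\log n\to A$. Then
$\pr$-a.s., in the Hausdorff metric,
\[
\Big\{\frac{X_{\sigma_j+k}-X_{\sigma_j}}{k}:1\leq j\leq n\Big\}\longrightarrow
K_A:=\{x\in\R^d:I(x)\leq1/A\}.
\]
If \eqref{L} holds, then also $\{(X_{t+k}-X_t)/k:0\leq t\leq n-k\}\to K_A$, $\pr$-a.s.
\end{teo}

Call the walk \emph{directionally transient} if $X_n\cdot u\to\infty$ a.s.\ for some $u\neq0$. This
includes every walk with a nonzero deterministic velocity.

\begin{cor}\label{ballistic}
Let the environment be i.i.d.\ and uniformly elliptic, and let the walk be directionally transient.
With $A$ and $k$ as above, $\pr$-a.s.\ for every $v\in\R^d$,
\[
\max_{0\leq t\leq n-k}\frac{v\cdot(X_{t+k}-X_t)}{k}\longrightarrow\max\{v\cdot x:I(x)\leq1/A\}.
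\]
\end{cor}

These statements hold in almost every fixed environment. The limit is nevertheless given by the
annealed rate function, which can differ from the quenched one \cite{YZ}.

We do not know whether \eqref{L} follows from Condition \ref{cond}; this would rule out Sinai-type
traps in all dimensions $d\geq2$. For walks which are not directionally transient, our unconditional
results are therefore those along discovery times.

\subsection{Proof strategy}

The upper bound in \eqref{count} is a first moment estimate. For the lower bound, the walk has to be
given a fair chance to produce $E_k$, many times over, although it is surrounded by a past about which
nothing is known. Lemma \ref{graft} gives such a chance whenever the past has only $O(k)$ sites within
distance $3k$. Its proof shifts the pattern at random, a device used by Hamana and Kesten \cite{HK}
for the range of a random walk. This is where $d\geq2$ enters.

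The main task is to bring the walk to such a sparse position at cost $e^{-o(k)}$. It can do so from a
local record in a direction $u$, provided that $\Lambda(\delta u)>0$ for all $\delta>0$. If every
direction has this property, local records are abundant for geometric reasons. If some direction fails
to have it, the range might a priori grow as a dense front in just that direction. We exclude this in
two steps. First, the opposite direction must have the property (Proposition \ref{oneway}). Here we
borrow from the proof of the directional zero--one law in \cite{O1} the idea of combining independence
up to first contact with the martingales formed by the conditional law of an endpoint. Second, a loop
measure estimate shows that exit times are then polynomial, so that backtracking is logarithmic. This
forces local records in the opposite direction.

Recent results on ballisticity are used only for Corollary \ref{ballistic}.

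\subsection{Notation}

The Euclidean norm is $|\cdot|_2$, and $\F_t=\sigma(X_0,\dots,X_t)$. Constants $C$ may depend on $P$
and on the parameters fixed in the statement at hand, and may change from line to line. For a finite
path $\gamma=(\gamma_0,\dots,\gamma_j)$, put
\[
\omega(\gamma)=\prod_{i<j}\omega(\gamma_i,\gamma_{i+1}-\gamma_i),\qquad
\pr(\gamma)=\ex\,\omega(\gamma).
\]
We call $\gamma_0,\dots,\gamma_{j-1}$ its \emph{departure sites}. If the departure sites of $\gamma$ and
of $\gamma'$ are at distance greater than $\rho$, then
\begin{equation}\label{factor}
\ex[\omega(\gamma)\omega(\gamma')]=\pr(\gamma)\pr(\gamma').
\end{equation}
We write $\gamma\gamma'$ for $\gamma$ followed by the steps of $\gamma'$.

\section{Grafting and bridge estimates}

\begin{lemma}\label{graft}
For every $D$ there are $C$ and $k_0$ such that the following holds for $k\geq k_0$. Let $\gamma$ be a
finite path from $0$ with at most $Dk$ distinct sites within distance $3k$ of its endpoint, and let
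$E\subset\W_m$, $m\leq k$. Then there is a path $\eta$ of at most $dk^{2/3}$ steps such that
$\gamma\eta$ ends at a site which it has not visited before, and
\[
\sum_{w\in E}\pr(\gamma\eta w)\geq e^{-Ck^{2/3}}\,\pr(\gamma)\,\pr(E).
\]
\end{lemma}

\begin{proof}
Choose $y$ uniformly among the sites within distance $k^{2/3}$ of the endpoint of $\gamma$. Since
$d\geq2$, there are at least $k^{4/3}$ of them. For $w\in E$, let $b(y,w)$ be the number of $i<m$ such
that $y+w_i$ is within distance $\rho$ of $\gamma$. For large $k$, the mean of $b(y,w)$ over $y$ is at
most
\[
k\cdot(2\rho+1)^dDk\cdot k^{-4/3}=:C_1k^{2/3},
\]
and $y$ lies on $\gamma$ with probability at most $Dk^{-1/3}\leq1/4$. So for each $w$, at least half of
the sites $y$ lie off $\gamma$ and have $b(y,w)\leq4C_1k^{2/3}$. Consequently there is one $y$ off
$\gamma$ for which the paths $w\in E$ obeying this bound have total probability at least $\pr(E)/2$.

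Let $\eta$ be a shortest path from the endpoint of $\gamma$ to this $y$. In $\omega(\gamma\eta w)$,
bound from below by $\kappa$ the factors belonging to $\eta$ and the $b(y,w)$ factors counted above.
The product of the remaining factors of $w$ is independent of $\omega(\gamma)$, and its mean is at
least $\pr(w)$. Hence
\[
\pr(\gamma\eta w)\geq\kappa^{dk^{2/3}+b(y,w)}\,\pr(\gamma)\pr(w),
\]
and we sum over $w$.
\end{proof}

Let $\theta\neq0$ and $h>0$. A \emph{$(\theta,h)$-bridge} is a path $(\gamma_0,\dots,\gamma_j)$ with
$0\leq\theta\cdot(\gamma_i-\gamma_0)<h$ for $i<j$ and $\theta\cdot(\gamma_j-\gamma_0)\geq h$. For
$n\leq\infty$, let $\beta(\theta,h,n)$ be the annealed probability that the walk begins with such a
bridge of at most $n$ steps.

If $\theta\cdot(X_t-X_s)\geq h$ with $s\leq t\leq n$, then a bridge starts at a time in $[s,t]$ at which
$\theta\cdot X$ is minimal. Summing over this time and the position, and using the quenched Markov
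property, we get
\begin{equation}\label{union}
\pr\big(\theta\cdot(X_t-X_s)\geq h\text{ for some }s\leq t\leq n\big)
\leq(2n+1)^{d+1}\beta(\theta,h,n).
\end{equation}

Put $u=\theta/|\theta|_2$ and $s_0=d(\rho+2)$, and choose a unit step $e$ with $u\cdot e\geq d^{-1/2}$.
A \emph{$j$-chain} consists of $j$ bridges of at most $n$ steps each, every one preceded by $s_0$ steps
$e$. These steps raise $u\cdot X$ by at least $\sqrt d(\rho+2)$, so the departure sites of different
bridges are at distance greater than $\rho$. No $j$-chain is a proper initial segment of another. By
ellipticity and \eqref{factor},
\begin{equation}\label{chain}
\pr(X\text{ begins with a $j$-chain})\geq\big(\kappa^{s_0}\beta(\theta,h,n)\big)^j.
\end{equation}

\begin{lemma}\label{bridge}
If $\theta\neq0$ and $\Lambda(\theta)\leq0$, then $\beta(\theta,h,\infty)\leq\kappa^{-s_0}e^{-h}$ for all
$h>0$.
\end{lemma}

\begin{proof}
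For finite $n$, \eqref{chain} and Markov's inequality give
\[
\big(\kappa^{s_0}\beta(\theta,h,n)e^h\big)^j\leq\sum_{t\leq j(n+s_0)}\ex\,e^{\theta\cdot X_t}
\leq e^{o(j)}.
\]
Let $j\to\infty$, and then $n\to\infty$.
\end{proof}

\section{A reduction to exposed times, and proofs of the main results}

We state three estimates, to be proved in Sections \ref{sec-trial}--\ref{sec-many}, and deduce the main
results from them.

\subsection{Cheap directions and exposed times}

\begin{prop}\label{oneway}
There is no $\theta\neq0$ with both $\Lambda(\theta)\leq0$ and $\Lambda(-\theta)\leq0$.
\end{prop}

Define a compact set $U$ of Euclidean unit vectors as follows.
\begin{itemize}
\item[(I)] If $\Lambda(\theta)>0$ for all $\theta\neq0$, let $U$ be the whole sphere.
\item[(II)] Otherwise, fix $\theta_*\neq0$ with $\Lambda(\theta_*)\leq0$, and let
$U=\{-\theta_*/|\theta_*|_2\}$.
\end{itemize}
Since $\Lambda$ is convex and $\Lambda(0)=0$, Proposition \ref{oneway} shows that in both cases
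\begin{equation}\label{cheap}
\Lambda(\delta u)>0\qquad\text{for all }u\in U,\ \delta>0.
\end{equation}

\begin{df}
A discovery time $t$ is \emph{$\ell$-exposed} if there is $u\in U$ such that no $s\leq t$ satisfies both
$|X_s-X_t|\leq\ell$ and $u\cdot(X_s-X_t)\geq1$.
\end{df}

\begin{lemma}\label{trial}
For every $\e>0$ there is an integer $D$ such that the following holds for all large $k$, all
$E\subset\W_k$ and all $t$. On the event that $t$ is $Dk$-exposed,
\[
\pr\big(X^{t',k}\in E\text{ for some discovery time }t'\in[t,t+(D-1)k]\ \big|\ \F_t\big)
\geq e^{-\e k}\,\pr(E).
\]
\end{lemma}

\begin{lemma}\label{many}
$\pr$-a.s., for all large $n$ and all $\ell\geq1$, at least $n/(\ell\log n)^{3d}$ of the times
$\sigma_1,\dots,\sigma_n$ are $\ell$-exposed.
\end{lemma}

\subsection{Proof of Theorem \ref{main}}

We begin with the upper bounds. Let $N_n^i$ be the number of sites $y$, among the first $n$ discovered,
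which are visited at least $i$ times and whose $i$-th visit $t$ has $X^{t,k}\in E_k$. Thus
$N_n^1=N_n(E_k)$. Let $H_y$ be the event that the walk comes within distance $k+\rho$ of $y$ by time
$\sigma_n$. By the quenched strong Markov property,
\[
\ex N_n^i\leq\sum_y\ex\big[\pr_0^\omega(H_y)\,\pr_y^\omega(X^{0,k}\in E_k)\big].
\]
The first factor depends only on sites at distance greater than $k+\rho$ from $y$. The second depends
only on sites within distance $k$ of $y$. They are therefore independent, and
\begin{equation}\label{mean}
\ex N_n^i\leq\pr(E_k)\sum_y\pr(H_y)\leq(2k+2\rho+1)^d\,n\,\pr(E_k).
\end{equation}
Apply Markov's inequality for each of the $O(k)$ powers of two $n\leq2e^{Bk}$. The Borel--Cantelli
lemma and monotonicity in $n$ give the upper bound in \eqref{count}.

Under \eqref{L}, a.s.\ for large $k$ no site is visited more than $e^{\e k/2}$ times by time $e^{Bk}$.
Then $\widetilde N_n(E_k)\leq\sum_{i\leq e^{\e k/2}}N_n^i$, and the same argument applies to this sum.

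We turn to the lower bound, where only those $n\leq e^{Bk}$ with $n\pr(E_k)\geq e^{\e k}$ matter. Take
$D$ from Lemma \ref{trial} with $\e/2$ in place of $\e$. Let $t_1=0$, which is exposed, and let
$t_{i+1}$ be the first $Dk$-exposed time which is at least $t_i+Dk$. These are stopping times, and they
are finite by Lemma \ref{many}.

Say that trial $i$ succeeds if the event of Lemma \ref{trial} occurs with $t=t_i$ and $E=E_k$. This
event belongs to $\F_{t_{i+1}}$, and given $\F_{t_i}$ its probability is at least
$q=e^{-\e k/2}\pr(E_k)$. Put $J=\lfloor n/k^{6d+2}\rfloor$. For large $k$ we have $Jq\geq e^{\e k/3}$.
By the Chernoff bound, fewer than $Jq/2$ of the first $J$ trials succeed with probability at most
$\exp(-e^{\e k/3}/8)$. This is summable over $k$ and $n\leq e^{Bk}$.

By Lemma \ref{many}, a.s.\ for large $k$ we have $t_J\leq\sigma_{\lfloor n/2\rfloor}$ for all the
relevant $n$. Since $n/2+Dk\leq n$, the successful trials among the first $J$ provide distinct discovery
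times not exceeding $\sigma_n$. Hence $N_n(E_k)\geq Jq/2\geq e^{-\e k}n\pr(E_k)$.

Finally, under \eqref{L} the walk discovers at least $\lceil ne^{-\e k/2}\rceil$ sites before time $n$.
The lower bound for $\widetilde N_n$ follows from the one just proved, used with $\e/2$. \qed

\subsection{Proofs of Theorem \ref{er} and Corollary \ref{ballistic}}

\begin{proof}[Proof of Theorem \ref{er}]
We use Theorem \ref{main} with $B=2/A$, noting that $n=e^{(1/A+o(1))k}$. Fix $\delta>0$. The function
$I$ has compact level sets, so its infimum over $\{x:\operatorname{dist}(x,K_A)\geq\delta\}$ exceeds
$1/A$. By the LDP, the patterns $E_k=\{w:\operatorname{dist}(w_k/k,K_A)\geq\delta\}$ satisfy
$\pr(E_k)\leq e^{-ak}$ for some $a>1/A$ and all large $k$. With $\e<a-1/A$, \eqref{count} gives
$N_n(E_k)=0$ for large $n$.

If $I(x)<1/A$, the patterns $E_k=\{w:|w_k/k-x|<\delta\}$ satisfy $\pr(E_k)\geq e^{-ak}$ for some
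$a<1/A$ and all large $k$. Then \eqref{count} gives $N_n(E_k)\geq1$ for large $n$. As $I$ is convex and
vanishes somewhere, such points $x$ are dense in the compact set $K_A$, and finitely many of them form a
$\delta$-net. This proves the first claim. For the second, use $\widetilde N_{n-k+1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ballistic}]
We have to check \eqref{L}. For i.i.d.\ uniformly elliptic environments in $d\geq2$, directional
transience implies Sznitman's condition (T). This is \cite[Corollary~5]{LG}, which builds on the
ballisticity theorem of \cite{O2}. Under (T), the regeneration times $\tau_1<\tau_2<\cdots$ have
identically distributed increments $\tau_{j+1}-\tau_j$, and both $\tau_1$ and $\tau_2-\tau_1$ have
finite moments of all orders \cite{Sz}. By Borel--Cantelli, the longest of the first $n$ regeneration
intervals has length $n^{o(1)}$ a.s. All visits to a given site fall in one such interval.
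\end{proof}

\section{Proof of Lemma \ref{trial}}\label{sec-trial}

Put $\delta=\e/(8\sqrt d)$. By \eqref{union}, for every unit vector $u$,
\[
\ex\,e^{\delta u\cdot X_n}\leq e^\delta+\sum_{h=1}^ne^{\delta(h+1)}\pr(u\cdot X_n\geq h)
\leq e^\delta+e^\delta(2n+1)^{d+2}\max_{1\leq h\leq n}e^{\delta h}\beta(u,h,n).
\]
By \eqref{cheap} and Proposition \ref{ldp}, the left side grows exponentially in $n$, uniformly in
$u\in U$. So there is $n_0$ such that every $u\in U$ admits an integer $h\in[1,n_0]$ with
\begin{equation}\label{cheapbridge}
\kappa^{s_0}\beta(u,h,n_0)\geq e^{-\delta h}.
\end{equation}
Let $D_1=\lceil5\sqrt d\,(n_0+s_0)\rceil$ and $D=D_1+4$.

Condition on a past $\gamma=(X_0,\dots,X_t)$ for which $t$ is $Dk$-exposed in the direction $u$, and call
$u\cdot(x-X_t)$ the height of $x$. Every site of $\gamma$ either has height less than $1$, or is at
distance greater than $Dk$ from $X_t$.

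Take $h$ as in \eqref{cheapbridge} and $j=\lceil4\sqrt d\,k/h\rceil$. Consider the $j$-chains from $X_t$
made of $(u,h)$-bridges of at most $n_0$ steps. Such a chain has at most $D_1k$ steps, and the departure
sites of its bridges have height at least $\sqrt d(\rho+2)$. For large $k$ these sites are therefore at
distance greater than $\rho$ from $\gamma$. By \eqref{factor}, the bound \eqref{chain} holds
conditionally on $\gamma$. Thus the walk continues with such a chain with conditional probability at
least
\[
e^{-\delta hj}\geq e^{-\e k/2-\delta n_0}.
\]

The chain ends at height at least $4\sqrt d\,k$, within distance $D_1k$ of $X_t$. Hence no site of
$\gamma$ is within distance $3k$ of its endpoint, and the extended path has at most $D_1k$ sites there.
Apply Lemma \ref{graft} to the extended path. With conditional probability at least
$e^{-Ck^{2/3}}\pr(E)$, the next $dk^{2/3}\leq k$ steps contain a discovery time $t'$ with
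$X^{t',k}\in E$. For large $k$, the product of the two bounds is at least $e^{-\e k}\pr(E)$. \qed

\section{Endpoint martingales, and proof of Proposition \ref{oneway}}

Two annealed walks cannot simply be placed end to end, since the second may enter the range of the
first. The next lemma shows that their heights nevertheless add, at a cost which is only logarithmic in
the duration. The method of proof is adapted from \cite{O1}.

\begin{lemma}\label{concat}
Fix $\theta\neq0$, and let $f(a,n)=\pr(\max_{t\leq n}\theta\cdot X_t\geq a)$. For $a,b>0$ and integers
$n,n'\geq1$, $p\geq2$,
\[
f(a,n)f(b,n')\leq pL\Big(p\,\kappa^{-d\rho}f(a+b,n+n'+d\rho)\Big)^{1-1/p},
\]
where $L=2+d\log(2n+1)$.
\end{lemma}

\begin{proof}
Let $\tau=\inf\{t:\theta\cdot X_t\geq a\}$. For $t\leq n$ put
\[
\pi_t(z)=\pr(\tau\leq n,\,X_\tau=z\mid\F_t),\qquad
\Sigma_t=\sum_z\max_{s\leq t}\pi_s(z),\qquad\Sigma_{-1}=0.
\]
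Each $\pi_t(z)$ is a $[0,1]$-valued martingale, and $\pi_t$ is a sub-probability vector on at most
$(2n+1)^d$ sites. Integrating Doob's maximal inequality gives
\[
\ex[\Sigma_n-\Sigma_{t-1}\mid\F_t]\leq\sum_z\pi_t(z)\Big(1+\log\frac1{\pi_t(z)}\Big)\leq L.
\]
With $\Delta_t=\Sigma_t-\Sigma_{t-1}\geq0$ we have
$\Sigma_n^p\leq p!\sum_{t_1\leq\dots\leq t_p}\Delta_{t_1}\cdots\Delta_{t_p}$. Conditioning successively,
starting from the last index, we obtain
\begin{equation}\label{energy}
\ex\,\Sigma_n^p\leq p!\,L^p\leq(pL)^p.
\end{equation}

Fix $z$ with $\theta\cdot z\geq a$. Let $W$ be a walk from $z$, stopped when $\theta\cdot(W-z)$ first
reaches $b$, or after $n'$ steps if that comes earlier. Let $S$ be the event that $b$ is reached. Let
$\zeta$ be the first time at which $X$ is within distance $\rho$ of the range of $W$.

Suppose first that $X$ and $W$ move in independent environments. On $\{\tau\leq n,X_\tau=z\}$ we have
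$\zeta\leq n$. Given $W$, the time $\zeta$ is a stopping time for $X$. So
\begin{equation}\label{transfer}
\pi_0(z)f(b,n')=\ex\big[\pi_\zeta(z);\ \zeta\leq n,\ S\big].
\end{equation}
The integrand is a fixed function of $W$ and of $X$ stopped at $\zeta\wedge n$. The departure sites of
these two paths are at distance greater than $\rho$. By \eqref{factor}, \eqref{transfer} therefore
remains true when $X$ and $W$ move independently in one common environment. We now work in that setting.

Let
\[
g(y)=\pr_y^\omega\big(\max_{t\leq n'}\theta\cdot X_t\geq a+b\big),\qquad
g^*=\max\{g(y):|y-X_t|\leq\rho\text{ for some }t\leq n\}.
\]
On $\{\zeta\leq n\}\cap S$, the walk $W$ comes within distance $\rho$ of $\{X_0,\dots,X_n\}$, and from
there it reaches the level $a+b$ in at most $n'$ steps. Given $\omega$ and $X$, this has probability at
most $g^*$. Bound $\pi_\zeta(z)$ by $\max_{s\leq n}\pi_s(z)$ in \eqref{transfer} and sum over $z$:
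\begin{equation}\label{summed}
f(a,n)f(b,n')\leq\ex[\Sigma_n\,g^*].
\end{equation}

Let $F=\kappa^{-d\rho}f(a+b,n+n'+d\rho)$ and $0<x\leq1$. Stop $X$ when it is first within distance $\rho$
of a site $y$ with $g(y)\geq x$, and force it to $y$ in at most $d\rho$ steps. The quenched strong Markov
property gives $\pr(g^*\geq x)\leq F/x$. With $q=p/(p-1)$, it follows that
\[
\ex(g^*)^q\leq\int_0^1qx^{q-2}F\,dx=pF.
\]
The lemma follows from \eqref{summed}, \eqref{energy} and H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{oneway}]
Suppose that $\theta\neq0$ and $\Lambda(\pm\theta)\leq0$. Let $m$ be a large integer. A suitable straight
run of $O(m)$ steps changes $\theta\cdot X$ by at least $2m$. By ellipticity, there is an integer
$V\leq e^{Cm}$ such that a run of this kind occurs by time $V$ with probability at least $1/2$. In that
case $\max_{t\leq V}|\theta\cdot X_t|\geq m$. Replacing $\theta$ by $-\theta$ if necessary, we may assume
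that $f(m,V)\geq1/4$.

Put $f_j=f(jm,j(V+d\rho))$, so that $f_1\geq1/4$. Apply Lemma \ref{concat} with $p=m$, $(a,n)=(m,V)$ and
$(b,n')=((j-1)m,(j-1)(V+d\rho))$. Since $L\leq Cm$, it gives $f_{j-1}\leq Cm^3f_j^{1-1/m}$, and so
\[
-\log f_j\leq\frac m{m-1}\big(-\log f_{j-1}+C\log m\big).
\]
As $(m/(m-1))^m\leq4$, we obtain $f_m\geq e^{-Cm\log m}$. On the other hand, \eqref{union} and Lemma
\ref{bridge} give $f_m\leq e^{Cm-m^2}$. For large $m$ this is a contradiction.
\end{proof}

\section{Loops, backtracking, and proof of Lemma \ref{many}}\label{sec-many}

\begin{lemma}\label{back}
Let $\theta\neq0$ and $\Lambda(\theta)\leq0$. There is $C$ such that $\pr$-a.s., for all large $n$,
\[
\theta\cdot(X_t-X_s)\leq C\log n\qquad\text{for all }s\leq t\leq\sigma_n.
\]
\end{lemma}

\begin{proof}
It is enough to show that $\sigma_n\leq n^C$ a.s.\ for large $n$. The claim then follows from
\eqref{union}, Lemma \ref{bridge} and the Borel--Cantelli lemma.

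For a finite set $H$, let $G_H$ be the quenched Green function of the walk killed on leaving $H$, and
let $\omega_H$ be its transition matrix. We use the loop measure $\mu$, which gives mass
$\omega(\gamma)/j$ to each closed path $\gamma$ of $j\geq1$ steps; see \cite[Chapter~9]{LL}. The loops
contained in $H$ have total mass $\sum_j\operatorname{tr}(\omega_H^j)/j=-\log\det(\mathrm{Id}-\omega_H)$.
By Cramer's rule,
\begin{equation}\label{loop}
\log G_H(x,x)=\mu(\text{loops in $H$ which visit }x).
\end{equation}

Let $H=\{x:|x|\leq n\}$ and $h=(d+2)\log n$. Call a loop \emph{wide} if the oscillation of
$\theta\cdot x$ along it is at least $h$, and \emph{narrow} otherwise. Order the sites of $H$ so that
$\theta\cdot x$ is nondecreasing. Let $H_y$ consist of $y$ and all later sites, and let
$H_y'=\{x\in H_y:\theta\cdot(x-y)<h\}$. Let $r_y$ and $r'_y$ be the quenched probabilities of returning
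from $y$ to $y$ inside $H_y$ and inside $H_y'$, respectively. By \eqref{loop}, the wide loops in $H$
whose first site in this order is $y$ have mass
\[
\log\frac{G_{H_y}(y,y)}{G_{H'_y}(y,y)}=\log\frac{1-r_y'}{1-r_y}\leq\frac{r_y-r_y'}{\kappa}.
\]
Here we used $1-r_y\geq\kappa$, which holds because a step $e$ with $\theta\cdot e<0$ leads from $y$ out
of $H_y$.

A path counted in $r_y-r_y'$ begins with a $(\theta,h)$-bridge. By Lemma \ref{bridge}, the total mass of
the wide loops in $H$ has mean at most $Cn^de^{-h}=Cn^{-2}$. So $P$-a.s.\ this mass is at most $1$ for
all large $n$.

A narrow loop through $x$ stays in the slab $\{z:|\theta\cdot(z-x)|<h\}$. From $x$, a straight run of at
most $Ch$ steps leaves this slab without returning to $x$. By \eqref{loop}, applied to the intersection
of the slab with $H$, the narrow loops in $H$ through $x$ have mass at most $Ch\log(1/\kappa)$.

Together, these bounds give $\max_xG_H(x,x)\leq n^C$ for all large $n$, $P$-a.s. The quenched mean exit
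time from $H$ is $\sum_xG_H(0,x)\leq\sum_xG_H(x,x)\leq n^C$. The walk discovers more than $n$ sites
before it leaves $H$. Markov's inequality and the Borel--Cantelli lemma, applied under $\pr_0^\omega$,
now give $\sigma_n\leq n^{C+2}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{many}]
We show that for each $j\leq n$ there is an $\ell$-exposed time $t\leq\sigma_j$ with
\begin{equation}\label{near}
|X_t-X_{\sigma_j}|\leq C\ell^2\log n.
\end{equation}
Each exposed time then accounts for at most $(3C\ell^2\log n)^d$ discoveries. This is at most
$(\ell\log n)^{3d}$ for large $n$, which proves the lemma.

\emph{Case (I).} Let $c=X_{\sigma_j}$ and $r=d\ell^2+1$. Let $t$ be the first time at which
$|X_t-c|_2\leq r$. This is a discovery time. If $t=0$, it is exposed. Otherwise $|X_t-c|_2\geq r-1$, and
we put $u=(c-X_t)/|c-X_t|_2$. If $|w|\leq\ell$ and $u\cdot w\geq1$, then
\[
|X_t+w-c|_2^2\leq|X_t-c|_2^2-2(r-1)+d\ell^2\leq r^2,
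\]
so $X_t+w$ was not visited before time $t$. Thus $t$ is $\ell$-exposed, and \eqref{near} holds.

\emph{Case (II).} Let $u=-\theta_*/|\theta_*|_2$, and start from the time $\sigma_j$. If the current
discovery time is not $\ell$-exposed, then some site discovered earlier lies within distance $\ell$ of
the current site and is higher by at least $1$ in the direction $u$. Pass to the discovery time of that
site, and repeat. By Lemma \ref{back},
\[
u\cdot(X_s-X_{\sigma_j})\leq C\log n\qquad\text{for all }s\leq\sigma_j.
\]
So the procedure stops at an exposed time after at most $C\log n$ moves, and \eqref{near} holds.
\end{proof}

\section{Appendix A: the annealed LDP under finite range dependence}

\begin{proof}[Proof of Proposition \ref{ldp}]
Only Lemma \ref{graft} is used. Apply it with $k=n+m\geq k_0$ and $D=2$ to every $\gamma\in\W_n$. If the
walk begins with $\gamma\eta w$, where $w\in\W_m$, then $|X_k-\gamma_n-w_m|\leq2dk^{2/3}$. Summing over
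$\gamma$, we get for $x,y\in\R^d$ and $a,b\geq0$ that
\begin{multline}\label{super}
\pr\big(|X_{n+m}-x-y|\leq a+b+Ck^{2/3}\big)\\
\geq e^{-Ck^{2/3}}\,\pr(|X_n-x|\leq a)\,\pr(|X_m-y|\leq b).
\end{multline}
Let $p_n(x,\delta)=\pr(|X_n/n-x|\leq\delta)$. Iterate \eqref{super}, splitting $j$ blocks of length $n$
into groups of $\lfloor j/2\rfloor$ and $\lceil j/2\rceil$ blocks. The recursion
$c_j=c_{\lfloor j/2\rfloor}+c_{\lceil j/2\rceil}+j^{2/3}$, $c_1=0$, has $c_j=O(j)$. So for $n\geq k_0$
and all $j$,
\[
p_{jn}(x,\delta+Cn^{-1/3})\geq\big(e^{-Cn^{2/3}}p_n(x,\delta)\big)^j.
\]
Since the steps are bounded, it follows that
\[
\liminf_{N\to\infty}\frac1N\log p_N(x,2\delta)\geq\limsup_{n\to\infty}\frac1n\log p_n(x,\delta).
\]
As $\delta\downarrow0$, the lower and upper limits of $n^{-1}\log p_n(x,\delta)$ therefore tend to a
common value, which we call $-I(x)$. The variables $X_n/n$ take values in a compact set, so the LDP with
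rate function $I$ follows from \cite[Theorem~4.1.11]{DZ}.

By \eqref{super} with $m=n$, the function $I$ is midpoint convex. Being lower semicontinuous, it is
convex. The limit $\Lambda$ exists by Varadhan's lemma. The convergence is locally uniform because the
functions $\theta\mapsto n^{-1}\log\ex\,e^{\theta\cdot X_n}$ are $1$-Lipschitz.
\end{proof}

\end{document}
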